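# Adjoint group schemes and their Lie algebras in all characteristics

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We prove that over an arbitrary scheme the differential functor identifies adjoint group schemes with the Lie algebras whose geometric fibres are semisimple and have no adjoint cohomology in degrees 1 and 2. Exactly three kinds of simple factors must be excluded: $B_l$ and $G_2$ in characteristic 2, and $B_2$ in characteristic 3. We deduce extension theorems over non-normal bases, and we classify semistable Lie algebras in characteristic different from 2 and 3. We also show that all Lie lattices are potentially contained in Lie algebras of reductive models if and only if the residue characteristic is not a torsion prime.

## 1. Introduction

A *Lie algebra* over a scheme $Y$ will always be locally free of finite rank as an $\mathcal O_Y$-module. Vasiu proved that the differential functor is an equivalence between adjoint group schemes and Lie algebras if on both sides the Killing form is required to be perfect (see [V, Thm. 1.2]). This requirement excludes characteristic 2, all exceptional types in characteristic 3, and infinitely many classical types in each odd characteristic (see [V, Prop. 3.6]). Our main goal is to find the exact range of this equivalence.

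**1.1. Two groupoids.** Let $\Phi$ be a reduced root system and let $p$ be $0$ or a prime. We call the pair $(\Phi,p)$ *excluded* in the following cases:

- $p=2$ and $\Phi$ has a component of type $G_2$ or $B_l$ with $l\ge1$ (here $B_1=A_1$ and $B_2=C_2$);
- $p=3$ and $\Phi$ has a component of type $B_2$.

Let $S_\Phi$ be the open subscheme of $\operatorname{Spec}\mathbb Z$ obtained by removing the primes excluded for $\Phi$. Let $\mathrm{Adj}_Y$ be the groupoid of adjoint group schemes over $Y$ none of whose geometric fibres gives an excluded pair.

We call a Lie algebra $\mathfrak g$ over an algebraically closed field a *Whitehead algebra* if it has no non-zero abelian ideal and $H^1(\mathfrak g,\mathfrak g)=H^2(\mathfrak g,\mathfrak g)=0$. Let $\mathrm{Wh}_Y$ be the groupoid of Lie algebras over $Y$ whose geometric fibres are Whitehead algebras.

**1.2. Theorem.** *For every scheme $Y$, the differential functor is an equivalence $\mathrm{Adj}_Y\to\mathrm{Wh}_Y$.*

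In particular, this classifies Whitehead algebras in all characteristics. It applies to the types $A_l$ ($l\ge2$), $C_l$ ($l\ge 3$), $D_l$ ($l\ge4$), $E_6$, $E_7$, $E_8$, and $F_4$ with no condition on $Y$. None of the exclusions can be removed (see Remarks 4.2).

A Lie algebra $\mathfrak g$ over an algebraically closed field is *semistable* if $0$ is not in the closure of the $SL(\mathfrak g)$-orbit of its bracket. A perfect Killing form implies semistability.

**1.3. Theorem.** *(a) Let $Y$ be a connected $S_\Phi$-scheme. Let $\mathfrak g$ be a Lie algebra over $Y$ with semistable geometric fibres. If one geometric fibre is the Lie algebra of an adjoint group of type $\Phi$, then $\mathfrak g$ is the Lie algebra of a unique adjoint group scheme over $Y$.*

*(b) A non-zero Lie algebra $\mathfrak g$ over an algebraically closed field of characteristic different from $2$ and $3$ is semistable if and only if $[\mathrm{Lie}(G),\mathrm{Lie}(G)]\subseteq\mathfrak g\subseteq \mathrm{Lie}(G)$ for some adjoint group $G$.*

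**1.4. Corollary.** *Let $Y$ be a locally noetherian $S_\Phi$-scheme. Let $U$ be an open subscheme that contains all points of codimension at most $1$. Let $G_U$ be an adjoint group scheme of type $\Phi$ over $U$. Then each Lie algebra over $Y$ that extends $\mathrm{Lie}(G_U)$ is the Lie algebra of a unique adjoint group scheme that extends $G_U$.*

For normal $Y$ this follows from [V, Thm. 1.4 (a)]. Here $Y$ need not even be reduced.

Our last result concerns arbitrary Lie lattices, i.e., lattices closed under the bracket. Let $H$ be the split adjoint group scheme of type $\Phi$ over $\mathbb Z$ and let $\mathfrak h:=\mathrm{Lie}(H)$. The *torsion primes* of $H$ are those of its simple factors. They are the prime divisors of $l+1$ for $A_l$; $2$ for $B_l$, $C_l$, $D_l$, $G_2$; $2,3$ for $E_6$, $E_7$, $F_4$; and $2,3,5$ for $E_8$.

**1.5. Theorem.** *Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field is algebraically closed of characteristic $p$. The following are equivalent:*

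*(i) $p$ is not a torsion prime of $H$;*

*(ii) for each finite extension $K'/K$ and each Lie lattice $\mathfrak g\subset\mathfrak h_{K'}$, there exist a finite extension $K''/K'$, with valuation ring $V''$, and $g\in H(K'')$ such that $\mathfrak g\subseteq \mathrm{Ad}(g)\mathfrak h_{V''}$.*

The passage from cohomology to group schemes follows [V, Sect. 3], where the needed vanishing comes from the Casimir element. Our replacement for this is Theorem 3.1. The closest earlier results concern the classical Lie algebras. Their deformations were studied by Rudakov [Ru] for $p>3$, by Kuznetsov and Chebochko [KC] for $p=3$, and by Chebochko [Ch] for simply laced types and $p=2$, where the simple quotients need not be rigid. Their automorphisms were studied by Steinberg [St] and Hogeweij [Ho]. The reduction to weights divisible by $p$ is standard in this deformation theory. Our proof does not use the computations of these papers. The case $p=0$ of Theorem 1.3 (b) is due to Lauret [La], and the general case rests on a theorem of Premet. Theorem 1.5 rests on [LMT].

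Corollary 1.4 assumes that the Lie algebra extends. We do not settle the question [CTS, Question 6.4] whether good reduction in codimension 1 always yields a reductive model over a regular local ring.

Section 2 collects facts on roots. Section 3 proves the vanishing theorem. Theorem 1.2 and Corollary 1.4 are proved in Section 4, Theorem 1.3 in Section 5, and Theorem 1.5 in Section 6.

## 2. Preliminaries

**2.1. Notations and conventions.** Let $k$ be an algebraically closed field of characteristic $p$. Let $X$ be the root lattice of $\Phi$, let $T\subset H$ be the split maximal torus with character group $X$, and let $\mathfrak t:=\mathrm{Hom}(X,\mathbb Z)$. Let $n$ be the rank of the $\mathbb Z$-module $\mathfrak h$. We fix a basis of $\Phi$ and a Chevalley system (see [Ca, Ch. 4]). Thus $\mathfrak h=\mathfrak t\oplus\bigoplus_{\alpha\in\Phi}\mathbb Ze_\alpha$ and
$$[t,e_\alpha]=\alpha(t)e_\alpha,\qquad [e_\alpha,e_{-\alpha}]=\alpha^\vee,\qquad [e_\alpha,e_\beta]=N_{\alpha,\beta}e_{\alpha+\beta}.$$
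If $\alpha+\beta\in\Phi$, then $N_{\alpha,\beta}=\pm(q+1)$, where $q$ is maximal with $\beta-q\alpha\in\Phi$. The center of $\mathfrak h_k$ is $0$.

If $\Phi$ is irreducible, we normalize the inner product so that the squared root lengths are $2$ and $2r$, with $r\in\{1,2,3\}$. Then $X$ is even, and its vectors of squared length $2$ are roots. A *triple* is a set of three roots with sum $0$.

**2.2. Lemma.** *Suppose that $\Phi$ is irreducible and that $(\Phi,p)$ is not excluded.*

*(a) For a triple $\{\alpha,\beta,\gamma\}$, at most one of $N_{\alpha,\beta}$, $N_{\beta,\gamma}$, $N_{\gamma,\alpha}$ vanishes in $k$. If $N_{\alpha,\beta}$ vanishes, then $\alpha,\beta$ are short, $\gamma$ is long, and $p=r$.*

*(b) Each coroot is non-zero in $\mathfrak t_k$.*

*(c) Let $c$ be a map from $\Phi$ to an abelian group. Suppose that $c(-\alpha)=-c(\alpha)$, and that $c(\alpha+\beta)=c(\alpha)+c(\beta)$ whenever $\alpha+\beta\in\Phi$ and $N_{\alpha,\beta}\ne0$ in $k$. Then $c$ extends to a homomorphism on $X$.*

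*(d) For $\alpha\in\Phi$, the sums of the $\alpha$-strings of roots generate a subgroup of $X\cap\alpha^\perp$ whose index is non-zero in $k$.*

*Proof:* Let $\gamma$ have maximal length in the triple. Then $|\beta-\gamma|^2\ge2|\beta|^2+|\gamma|^2$. So $\beta-\gamma$ is not a root and $N_{\beta,\gamma}=\pm1$, unless the triple consists of short roots of $G_2$, where all three constants are $\pm2$. The same holds for $N_{\gamma,\alpha}$. If the lengths are not all equal, then $\alpha,\beta$ are short and $N_{\alpha,\beta}=\pm r$. This proves (a).

Part (b) holds as $\alpha^\vee$ takes the value $1$ on some root, unless $\alpha$ is a short root of $B_l$, in which case it takes the value $2$. In (c), part (a) shows that $c$ has sum $0$ on every triple, and we conclude by induction on heights.

We check (d). Suppose that $\alpha$ is an end node of the Dynkin diagram whose neighbour $\beta$ satisfies $\langle\beta,\alpha^\vee\rangle=-1$. Then $X\cap\alpha^\perp$ has a basis formed by $\alpha+2\beta$ and the remaining simple roots, and these are sums of strings. Up to the Weyl group, this leaves only the short roots of $B_l$ and $G_2$. For $G_2$, the group $X\cap\alpha^\perp$ is generated by a long root, which is a string by itself. For $B_l$ and $\alpha=\varepsilon_l$, the sums include $3\varepsilon_i$ and $\varepsilon_i\pm\varepsilon_j$ for distinct $i,j<l$. So the index is $1$ if $l\neq2$ and is $3$ if $l=2$. ∎

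## 3. The adjoint cohomology of $\mathfrak h_k$

**3.1. Theorem.** *If $(\Phi,p)$ is not excluded, then $H^1(\mathfrak h_k,\mathfrak h_k)=H^2(\mathfrak h_k,\mathfrak h_k)=0$.*

As centers vanish, the Künneth formula reduces the proof to irreducible $\Phi$. The group $H_k$ acts on the complex of alternating cochains. We treat the $T$-weight $0$ in Subsection 3.2 and the other weights in Subsection 3.3.

**3.2. The weight zero.** A derivation $D$ of weight $0$ satisfies $De_\alpha=c(\alpha)e_\alpha$. Applying $D$ to $[t,e_\alpha]$ gives $\alpha(Dt)=0$ for all $\alpha$, so $D(\mathfrak t_k)=0$. By Lemma 2.2 (b) the function $c$ is odd. By Lemma 2.2 (c) we get $D\in\mathrm{ad}(\mathfrak t_k)$.

A $2$-cocycle of weight $0$ defines an $X$-graded Lie bracket on $\mathfrak h_A$, where $A:=k[\epsilon]/(\epsilon^2)$, which lifts the bracket of $\mathfrak h_k$. We write it as
$$[t,e_\alpha]=\tilde\alpha(t)e_\alpha,\qquad[e_\alpha,e_{-\alpha}]=\tilde h_\alpha,\qquad[e_\alpha,e_\beta]=\tilde N_{\alpha,\beta}e_{\alpha+\beta}.$$
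It suffices to make this bracket standard by changes of basis congruent to $1$ modulo $\epsilon$.

*Step 1: the roots.* The $\tilde\alpha$ with $\alpha$ simple form a basis of the dual of $\mathfrak t_A$, and they kill $[\mathfrak t_A,\mathfrak t_A]$. Thus $\mathfrak t_A$ is abelian. As each $\mathrm{ad}(t)$ is a derivation, Lemma 2.2 (b) and (c) show that $\alpha\mapsto\tilde\alpha$ is additive. So we can assume that $\tilde\alpha=\alpha$.

*Step 2: the coroots.* The commutator $\mathrm{ad}(\tilde h_\alpha)$ has trace $0$ on the span of the root vectors of each $\alpha$-string. By Lemma 2.2 (d), $\tilde h_\alpha$ kills $X\cap\alpha^\perp$. By Lemma 2.2 (b) it is a unit multiple of $\alpha^\vee$. After rescaling the negative root vectors, we have $\tilde h_\alpha=\alpha^\vee$.

*Step 3: one scalar for each triple.* Fix $\alpha$. For $\beta\neq\pm\alpha$ put $m(\beta):=\tilde N_{\alpha,\beta}\tilde N_{-\alpha,\alpha+\beta}$, interpreted as $0$ if $\beta$ or $\alpha+\beta$ is not a root. The Jacobi identity gives $m(\beta-\alpha)-m(\beta)=\langle\beta,\alpha^\vee\rangle$ for roots $\beta\ne\pm\alpha$. Induction along strings gives
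$$\tilde N_{\alpha,\beta}\tilde N_{-\alpha,\alpha+\beta}=N_{\alpha,\beta}N_{-\alpha,\alpha+\beta}.\tag{1}$$

Let $\tau=\{\alpha,\beta,\gamma\}$ be a triple with $\gamma$ of maximal length. Define a unit $\lambda(\tau)$ by $\tilde N_{-\gamma,-\alpha}=\lambda(\tau)^{-1}N_{-\gamma,-\alpha}$. Formula (1) for $(\alpha,\beta)$ and for $(\gamma,\beta)$ gives $\tilde N_{\alpha,\beta}=\lambda(\tau)N_{\alpha,\beta}$ and $\tilde N_{\beta,\gamma}=\lambda(\tau)N_{\beta,\gamma}$. The Jacobi identity
$$\tilde N_{\alpha,\beta}\gamma^\vee+\tilde N_{\beta,\gamma}\alpha^\vee+\tilde N_{\gamma,\alpha}\beta^\vee=0$$
and Lemma 2.2 (b) then give $\tilde N_{\gamma,\alpha}=\lambda(\tau)N_{\gamma,\alpha}$. Thus all three constants of $\tau$ are multiplied by $\lambda(\tau)$, and $\lambda(-\tau)=\lambda(\tau)^{-1}$.

*Step 4: removing the scalars.* Up to sign, each triple is $\{\alpha,\beta,-\xi\}$ with $\alpha,\beta,\xi$ positive. Write $\lambda(\alpha,\beta)$ for its scalar, and define its height to be that of $\xi$. Suppose that $\lambda=1$ on all triples of height less than that of $\xi$.

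We claim that $\lambda(\alpha,\beta)$ is the same for all decompositions $\xi=\alpha+\beta$ into positive roots. Granting this, we rescale $e_\xi$ and $e_{-\xi}$ by inverse units to make it $1$. This changes no other triple of the same or of smaller height, so induction ends the proof.

Suppose first that $N_{\alpha,\beta}\neq0$ in $k$ for some decomposition. Let $\xi=\alpha'+\beta'$ be another one. By Lemma 2.2 (a) we can label it so that $N_{\xi,-\alpha'}\ne0$ in $k$. In the Jacobi identity for $e_\alpha,e_\beta,e_{-\alpha'}$, one term is
$$\lambda(\alpha,\beta)\lambda(\alpha',\beta')^{-1}N_{\alpha,\beta}N_{\xi,-\alpha'}e_{\beta'}.$$
The other two terms involve only triples whose height is that of one of $\alpha,\beta,\alpha',\beta'$. So they have their standard values, and $\lambda(\alpha,\beta)=\lambda(\alpha',\beta')$.

Otherwise $\xi$ is long, all its decompositions use short roots, and $p=r$. For $G_2$ there is then at most one decomposition. Let $r=2$ and take two decompositions. We have $(\alpha',\alpha)+(\alpha',\beta)=(\alpha',\xi)=2$, and both summands are at most $1$. Hence $\delta:=\alpha'-\alpha=\beta-\beta'$ is a short root orthogonal to $\xi$. As $[e_\xi,e_{-\delta}]=0$, we get
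$$[[e_\xi,e_{-\alpha}],e_{-\delta}]=[e_\xi,[e_{-\alpha},e_{-\delta}]].$$
All standard constants here are $\pm1$, and the triples containing $\pm\delta$ have smaller height. Again $\lambda(\alpha,\beta)=\lambda(\alpha',\beta')$. This proves the claim.

**3.3. The non-zero weights.** Let $M:=H^i(\mathfrak h_k,\mathfrak h_k)$ with $i\in\{1,2\}$. We know that $0$ is not a weight of $M$. A Lie algebra acts trivially on its own cohomology. Thus $M=0$ if $p=0$.

Let $p>0$ and suppose that $M\ne0$. The first Frobenius kernel of $H_k$ acts trivially on $M$. So $M$ has a composition factor which is the Frobenius twist of a simple $H_k$-module $L(\nu)$, with $\nu\in X$ dominant (see [J, Part I, Ch. 9 and Part II, Ch. 3]). The module $L(\nu)$ has no weight $0$. Being a weight of a cochain, $p\nu$ is a sum of at most three roots. In particular
$$p^2(\nu,\nu)\le18r.\tag{2}$$

Suppose that $\nu$ is a root, and let $v\in L(\nu)$ be a highest weight vector. If $p\neq 2$, then $e_\nu e_{-\nu}v=2v\neq0$. If $p=2$ and $\nu=\beta+\gamma$ with $\beta,\gamma$ roots of the same length as $\nu$, then $e_\gamma e_\beta e_{-\nu}v=e_\gamma e_{-\gamma}v=v$. In both cases $e_{-\nu}v$ is a non-zero vector of weight $0$, which is impossible. The only remaining case is $p=2$ with $\nu$ a long root of $C_l$.

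Suppose that $\nu$ is not a root. If $p\ge3$, then (2) gives $(\nu,\nu)\le2r$, and equality forces $\nu$ to be a root. As the lattice of $G_2$ has no vector of squared length $4$, this is impossible. So $p=2$.

- If $r=1$, then $(\nu,\nu)=4$ and $(\rho,\nu)\le2$ for each root $\rho$. This contradicts $(2\nu,\nu)=8$.
- For $C_l$, in the usual coordinates $\sum|\nu_j|$ is even and at most $3$. So $\nu$ is a root, a contradiction.
- For $F_4$, take the short roots to be $\pm\varepsilon_i\pm\varepsilon_j$ and the long roots to be $\pm2\varepsilon_i$ and $(\pm1,\pm1,\pm1,\pm1)$. By (2), $\nu$ is conjugate to $(2,2,0,0)$ or $(2,1,1,0)$. The first is impossible, as then $(\rho,\nu)\le4$ for each root $\rho$ and $(2\nu,\nu)=16$.

It remains to show that $2\nu$ is not a weight of $M$ in two cases. Signs are irrelevant as $p=2$.

*Case $F_4$, $\nu=(2,1,1,0)$.* Pairing with $\nu$ shows that the only expression of $2\nu$ as a sum of at most three roots is $\rho_1+\rho_2+\rho_3$, where the $\rho_j$ are the long roots $(2,0,0,0)$ and $(1,1,1,\pm1)$. So there is no non-zero $1$-cochain of weight $2\nu$. A $2$-cocycle $c$ of this weight vanishes on basis vectors unless both arguments are among the $e_{-\rho_j}$. Choose a short root $\gamma$ such that $\gamma+\rho_3$ is a root. The cocycle identity on $(e_{-\rho_1},e_{-\rho_2},e_\gamma)$ reduces to $[e_\gamma,c(e_{-\rho_1},e_{-\rho_2})]=0$. Thus $c(e_{-\rho_1},e_{-\rho_2})=0$. Permuting the indices gives $c=0$.

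*Case $C_l$ with $l\ge3$, $\nu=2\varepsilon_1$.* Put $f:=e_{-\nu}$. Let $\beta$ run over the roots $-\varepsilon_1\pm\varepsilon_j$ with $j\geq 2$, and put $\beta':=-\nu-\beta$. The $1$-cochains of weight $2\nu$ are the multiples of the map $D$ that takes $f$ to $e_\nu$ and kills the other basis vectors. A $2$-cochain $c$ of this weight has only the components
$$c(f,t)=\phi(t)e_\nu,\qquad c(f,e_\beta)=a_\beta e_{\beta+\nu},\qquad c(e_\beta,e_{\beta'})=b_\beta e_\nu.$$
The coboundary $dD$ has all $a_\beta=1$. In particular $dD\ne0$, which settles $i=1$.

Let $c$ be a cocycle. The identity on $(f,t,e_\beta)$ gives $\phi=0$. Let $\gamma$ be a short root orthogonal to $\nu$ with $\beta+\gamma\in\Phi$. The identity on $(f,e_\beta,e_\gamma)$ gives $a_\beta=a_{\beta+\gamma}$. As $l\ge3$, all $a_\beta$ are equal, and by subtracting a multiple of $dD$ we make them $0$. The identity on $(f,e_{-\beta},e_\beta)$ now gives $b_\beta=0$. This proves Theorem 3.1. ∎

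## 4. Proofs of Theorem 1.2 and Corollary 1.4

Let $\mathcal L$ be the affine $S_\Phi$-scheme of Lie brackets on the module $\mathfrak h$. Let $o:GL_n\to\mathcal L$ be the orbit morphism of the standard bracket.

**4.1. Proposition.** *The morphism $o$ is smooth, and $\mathrm{Aut}(H)\to\mathrm{Aut}(\mathfrak h)$ is an isomorphism over $S_\Phi$. The image $\Omega$ of $o$ is an affine open subscheme of $\mathcal L$.*

*Proof:* We use the lifting argument of [V, Thm. 3.3]. Let $A$ be an artinian local ring with residue field $\kappa$, and let $J$ be an ideal killed by the maximal ideal. Let $\mathfrak a,\mathfrak b$ be Lie algebras over $A$. Lift a Lie isomorphism modulo $J$ to a linear isomorphism $\sigma:\mathfrak a\to\mathfrak b$. By the Jacobi identity, $(x,y)\mapsto\sigma^{-1}[\sigma x,\sigma y]-[x,y]$ is a $2$-cocycle of $\mathfrak a_\kappa$ with values in $\mathfrak a_\kappa\otimes J$. If it is the coboundary of $u$, then $\sigma\circ(1-u)$ is a Lie isomorphism. By Theorem 3.1, $o$ is smooth. Hence so is $\mathrm{Aut}(\mathfrak h)$.

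The homomorphism $\mathrm{Aut}(H)\to\mathrm{Aut}(\mathfrak h)$ is a closed embedding by [V, Lemma 2.5.1]. As all derivations of $\mathfrak h_k$ are inner, $H_k$ is the identity component of $\mathrm{Aut}(\mathfrak h_k)$. Each $\theta\in\mathrm{Aut}(\mathfrak h_k)$ therefore acts on $H_k$ by conjugation, with differential $\theta$. So this homomorphism of smooth group schemes is an isomorphism on geometric fibres, and thus an isomorphism.

Finally, $\Omega=GL_n/\mathrm{Aut}(H)$ is affine by [CTS, Cor. 6.12] (see [V, Subsect. 4.1]). ∎

**4.2. Remarks.** In each excluded case $\mathfrak h_k$ is not a Whitehead algebra. Moreover, the equivalence fails even if one admits $\mathfrak h_k$ as a fibre.

**(a)** For $(B_l,2)$, the short root vectors span an abelian ideal, and the remaining basis vectors span a subalgebra. Scaling the ideal gives automorphisms with arbitrary non-zero determinant. Differentials of automorphisms of $H_k$ have only finitely many determinants.

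**(b)** For $(G_2,2)$, the projection onto the span of the short root vectors is a derivation. It is not inner, as there is a triple of short roots. It gives an automorphism over $k[\epsilon]/(\epsilon^2)$ which is not a differential.

**(c)** For $(B_2,3)$, the algebra $\mathfrak h_k$ lies in Kostrikin's non-constant one-parameter family of simple Lie algebras [Ko]. So $H^2(\mathfrak h_k,\mathfrak h_k)\neq0$, and some infinitesimal deformation of $\mathfrak h_k$ is non-trivial. It cannot come from an adjoint group scheme, as $H_k$ has only trivial infinitesimal deformations.

**4.3. Proof of Theorem 1.2.** Suppose that $(\Phi,p)$ is not excluded. Lemma 5.1 below, whose proof uses only Lemma 2.2 from this paper, shows that $\mathfrak h_k$ is semistable. So it has no non-zero abelian ideal, and it is a Whitehead algebra by Theorem 3.1.

Conversely, let $\mathfrak g$ be a Whitehead algebra over $k$. We argue as in [V, Subsect. 3.5]. The lifting argument above shows that $G:=\mathrm{Aut}(\mathfrak g)^0$ is smooth. Its Lie algebra is $\mathrm{Der}(\mathfrak g)=\mathfrak g$. The Lie algebra of its unipotent radical is a nilpotent ideal and hence is $0$. So $G$ is reductive. Its adjoint representation is faithful, so $G$ is adjoint. By Remarks 4.2, its type is not excluded.

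Both $\mathrm{Adj}$ and $\mathrm{Wh}$ are stacks for the étale topology. An object of $\mathrm{Adj}_Y$ is étale locally isomorphic to some $H$ (see [DG, Exp. XXII, Cor. 2.3]). By the previous paragraph and the smoothness of $o$, an object of $\mathrm{Wh}_Y$ is étale locally isomorphic to some $\mathfrak h$. The type is determined by the Lie algebra, as $H_k=\mathrm{Aut}(\mathfrak h_k)^0$. The automorphism group schemes agree by Proposition 4.1. The Theorem follows by descent. ∎

**4.4. Proof of Corollary 1.4.** Let $\mathfrak g$ extend $\mathrm{Lie}(G_U)$. Locally, a basis of $\mathfrak g$ defines a morphism $Y\to\mathcal L$. The inverse image $Y'$ of $\Omega$ contains $U$, and $Y'\to Y$ is an affine open embedding. By [G, Cor. (21.12.7)], each irreducible component of $Y\setminus Y'$ has codimension at most $1$. Thus $Y'=Y$, and Theorem 1.2 applies. ∎

## 5. Semistable Lie algebras

A *weighting* of a Lie algebra $\mathfrak g$ over $k$ consists of a basis $b_i$ and integers $w_i$ such that the structure constants satisfy
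$$c_{ij}^m\ne0\ \Longrightarrow\ w_m\ge w_i+w_j.$$
Its *degree* is $\sum w_i$. The cocharacter $b_i\mapsto s^{w_i}b_i$ multiplies $c_{ij}^m$ by $s^{w_m-w_i-w_j}$, so the bracket has a limit at $s=0$.

The algebra $\mathfrak g$ is semistable if and only if it has no weighting of positive degree. Indeed, for such a weighting the integers $w_i\dim\mathfrak g-\sum_j w_j$ define a cocharacter of $SL(\mathfrak g)$ with limit $0$. Conversely, the Hilbert–Mumford criterion provides such a cocharacter if $\mathfrak g$ is not semistable, and adding $1$ to its weights gives a weighting of positive degree.

In particular, a semistable algebra has no non-zero abelian ideal. Otherwise we could give the ideal weight $1$ and a complement weight $0$.

**5.1. Lemma.** *Suppose that $\Phi\neq\emptyset$, that $(\Phi,p)$ is not excluded, and that $[\mathfrak h_k,\mathfrak h_k]\subseteq\mathfrak g\subseteq\mathfrak h_k$. Then the $SL(\mathfrak g)$-orbit of the bracket of $\mathfrak g$ is closed. In particular $\mathfrak g$ is semistable.*

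*Proof:* The torus $T_k$ acts through $SL(\mathfrak g)$ and fixes the bracket. Suppose that the orbit is not closed. Then Kempf's optimal parabolic subgroup contains the image of $T_k$, and each of its maximal tori contains an optimal cocharacter (see [Ke, Thm. 3.4 and Cor. 3.5]). We obtain a weighting $w$ of degree $0$ whose limit lies outside the orbit, and whose basis consists of the $e_\alpha$ and a basis of $\mathfrak g\cap\mathfrak t_k$.

Each basis vector in $\mathfrak t_k$ acts non-trivially on some $e_\alpha$, so its weight is at most $0$. By Lemma 2.2 (b) we get $w(e_\alpha)+w(e_{-\alpha})\le0$. As the degree is $0$, all these inequalities are equalities. If $N_{\alpha,\beta}\neq0$ in $k$, then also $N_{-\alpha,-\beta}\ne0$, and therefore $w(e_{\alpha+\beta})=w(e_\alpha)+w(e_\beta)$. Thus the cocharacter fixes the bracket. Contradiction. ∎

**5.2. Proof of Theorem 1.3 (a).** It suffices to show that each semistable point $z$ of the closure of $\Omega$ lies in $\Omega$. Indeed, the locus in $Y$ where the geometric fibre is isomorphic to a fibre of $\mathfrak h$ is then non-empty, open, and closed, and Theorem 1.2 applies.

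Choose a discrete valuation ring $V$ and a morphism $\operatorname{Spec}V\to\mathcal L$ that takes the generic point into $\Omega$ and the closed point to $z$. After extending $V$, we can assume that its residue field $k$ is algebraically closed and that the resulting Lie algebra $\mathfrak g$ is a lattice in $\mathfrak h\otimes\mathrm{Frac}(V)$. Let $\pi$ be a uniformizer. Choose a basis $b_i$ of $\mathfrak h_V$ such that the $\pi^{-w_i}b_i$ form a basis of $\mathfrak g$.

If the $c_{ij}^m$ are the structure constants of $\mathfrak h_V$, then those of $\mathfrak g$ are $\pi^{w_m-w_i-w_j}c_{ij}^m$. So $(w_i)$ is a weighting of $\mathfrak h_k$ and $(-w_i)$ is a weighting of $\mathfrak g_k$, and the two have the same limit. Both algebras are semistable, hence $\sum w_i=0$. By Lemma 5.1 the common limit is isomorphic to $\mathfrak h_k$. Thus the closure of the orbit of $\mathfrak g_k$ meets the invariant open set $\Omega_k$, and therefore $z\in\Omega$. ∎

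**5.3. Proof of Theorem 1.3 (b).** The if part is Lemma 5.1. For the converse, call $c\in\mathfrak g$ a *sandwich* if $\mathrm{ad}(c)^2=0$.

Premet's theorem (see [P1], [P2], and the survey [PS]) states the following. For $p>3$, a Lie algebra without non-zero sandwiches lies between $\mathfrak s$ and $\mathrm{Der}(\mathfrak s)$, where $\mathfrak s$ is a direct sum of classical simple Lie algebras. Here $\mathrm{Der}(\mathfrak s)=\mathrm{Lie}(G)$ for an adjoint group $G$, and $\mathfrak s$ is its derived algebra. For $p=0$ such a Lie algebra is semisimple. So it suffices to show that a semistable $\mathfrak g$ has no non-zero sandwich.

Having a non-zero sandwich is a closed condition on the bracket, as projective space is proper. We can therefore pass to the closed orbit in the closure of the $SL(\mathfrak g)$-orbit. The algebra remains semistable, so its center is $0$. The orbit is affine, so the reduced stabilizer has reductive identity component (see [Ri]).

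Let $c$ be a sandwich and put $C:=\mathrm{ad}(c)$. From $\mathrm{ad}([c,[c,x]])=0$ and $p\ne2$ we get $C\,\mathrm{ad}(x)\,C=0$ for all $x$. This implies that $[Cx,Cy]=0$, so each $1+sC$ is an automorphism. It also implies that the bracket of two sandwiches is a sandwich. By Jacobson's form of Engel's theorem [Ja, Ch. II, Sect. 2], the operators $C$ generate a nilpotent associative algebra. Hence the automorphisms $1+sC$ generate a connected, unipotent, normal subgroup of the stabilizer. This subgroup is trivial, so all sandwiches are $0$. ∎

## 6. Proof of Theorem 1.5

We use the following results of Levy, McNinch, and Testerman [LMT]. If $p$ is not a torsion prime of $H$, then each subalgebra of $\mathfrak h_k$ that consists of nilpotent elements lies in a Borel subalgebra. If $p$ is a torsion prime, then some such subalgebra does not.

We replace $K$ by finite extensions without changing notation. We write $V$ for the valuation ring and $k$ for the residue field.

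**6.1. Proof that (i) implies (ii).** Let $x=(x_1,\dots,x_n)$ be a basis of a Lie lattice $\mathfrak g$. It spans $\mathfrak h_K$, so it has no limit under a non-trivial cocharacter of $H_{\bar K}$. Thus it defines a stable point of $\mathbb P(\mathfrak h^n)$.

We apply semistable reduction in invariant theory (see [Se] and [AHH, Thm. A.8]). It states that, after a finite extension, the orbit of a stable point contains a point with semistable reduction. So after conjugating $\mathfrak g$, there exists $c\in K^\times$ such that the $y_i:=cx_i$ lie in $\mathfrak h_V$ and their reductions $\bar y_i$ form a semistable tuple.

Suppose that $c$ lies in the maximal ideal. As $[y_i,y_j]\in c\sum_m Vy_m$, the $\bar y_i$ commute. As $\mathrm{ad}(x_i)$ preserves a lattice, the eigenvalues of $\mathrm{ad}(y_i)$ have positive valuation. So the $\bar y_i$ span a subalgebra of nilpotent elements. It lies in a Borel subalgebra, and hence in its nilradical. This contradicts semistability. Therefore $c^{-1}\in V$ and $\mathfrak g\subseteq\mathfrak h_V$.

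**6.2. Proof that (ii) implies (i).** Let $p$ be a torsion prime. Let $\mathfrak n\subset\mathfrak h_k$ be a subalgebra of nilpotent elements that lies in no Borel subalgebra. Lift a basis of $\mathfrak n$ to elements $y_i\in\mathfrak h_V$. By Engel's theorem, each product of $n$ of the operators $\mathrm{ad}(y_i)$ is divisible by a uniformizer $\pi$.

Adjoin $c$ with $c^n=\pi$ and put $x_i:=y_i/c$. The unital $V$-algebra $\Lambda$ generated by the $\mathrm{ad}(x_i)$ lies in $\pi^{-1}\mathrm{End}(\mathfrak h_V)$. Hence $M:=\Lambda\mathfrak h_V$ is a lattice, and
$$\mathfrak g:=\{z\in\mathfrak h_K\mid [z,M]\subseteq M\}$$
is a Lie lattice that contains all $x_i$.

Suppose that $\mathfrak g\subseteq\mathrm{Ad}(g)\mathfrak h_V$ after a further extension, with uniformizer $\varpi$. By the Cartan decomposition, $g=g_1\mu(\varpi)g_2$ with $g_1,g_2\in H(V)$ and $\mu$ a cocharacter of $T$. Then
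$$\mathrm{Ad}(g_1)^{-1}y_i\in\mathfrak h_V\cap c\,\mathrm{Ad}(\mu(\varpi))\mathfrak h_V.$$
The reduction of this intersection lies in the sum of the negative weight spaces of $\mu$. So $\mathfrak n$ lies in a Borel subalgebra. Contradiction. ∎
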